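\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\VV}{\mathsf V}
\newcommand{\GF}{\mathfrak G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Fluctuations of rectangular Aztec diamonds on all scales}
\author{Claude}
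\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider uniformly random domino tilings of a rectangular Aztec diamond, with no assumption on its boundary row. To each point of the domain we attach an explicit number $L$. We prove that the height function near this point converges to the Gaussian Free Field if and only if $L\to\infty$, with an error $O(1/L)$ that is uniform in the domain, the location and the scale. We find the standard deviation of the height at every point up to an absolute constant. For the moments studied by Bufetov and Knizel we obtain the optimal rate $1/N$. Finally, we determine which boundary rows produce the Gaussian Free Field somewhere in the domain.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns uniformly random domino tilings of rectangular Aztec diamonds. Such a domain has $N$ levels and three sawtooth sides, and its fourth side is described by integers $1=\Omega_1<\dots<\Omega_N$. Bufetov and Knizel \cite[Theorem 6.3]{BK} proved that the polynomial moments of the centered height function along horizontal lines converge to those of the Gaussian Free Field (GFF), provided that $\Omega_N=O(N)$ and the numbers $\Omega_i/N$ approach a piecewise continuous profile. We drop both assumptions and determine where, and on which scales, the GFF appears.

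\textbf{Effective size.} For $t$ in the upper half-plane $\HH$ put
\begin{equation}\label{eq:SF}
S(t)=\sum_{i=1}^N\log\frac{t-\Omega_i+1}{t-\Omega_i},\quad F(t)=\frac1{\sinh S(t)},\quad
\kappa(t)=\frac{\Im t}{\Im F(t)},\quad \chi(t)=t-\kappa(t)F(t).
\end{equation}
The real pair $(\chi(t),\kappa(t))$ parametrizes the liquid region. This is the complex structure of \cite{BK}, computed from the boundary row itself rather than from its limit. We define the \emph{effective size} of the tiling at $t$ by
\begin{equation}\label{eq:L}
L(t)=\Im t\cdot|\sin\Im S(t)|\cdot|1-\kappa(t)F'(t)|.
\end{equation}
It has order $N$ in the bulk in the setting of \cite{BK}. For the Aztec diamond it has order one at distance $N^{1/3}$ from a generic point of the arctic circle.

\textbf{Fluctuations.} Take any sequence of domains and any sequence of points $t_0\in\HH$. Our main result, Theorem \ref{thm:main}, says that the centered height function, written in the coordinate $(t-\Re t_0)/\Im t_0$, converges to the GFF if and only if $L(t_0)\to\infty$. The convergence holds in every local Sobolev space of negative order, and smooth observables are Gaussian up to an error $O(1/L(t_0))$. The statement covers macroscopic and mesoscopic windows, windows that approach the frozen boundary, a cusp or a tangency point, and domains of any aspect ratio.

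For horizontal sections we obtain the error $O(1/(N-k))$ on level $k$, for every boundary row and all $C^4$ test functions (Theorem \ref{thm:sections}). This gives the theorem of \cite{BK} with a rate $1/N$, which cannot be improved. At a single point, the standard deviation of the height is $\big(\frac1{2\pi^2}\log(1+L)\big)^{1/2}+O(1)$, with an absolute constant (Theorem \ref{thm:point}).

\textbf{Boundary conditions.} It is not true that $N\to\infty$ alone produces the GFF. Set
\begin{equation}\label{eq:cN}
\cN(\Omega)=\min_{x\in\R}\ \max_{r>0}\ \#\{i: r\le|\Omega_i-x|\le2r\}.
\end{equation}
By Theorem \ref{thm:lac}, the GFF appears in some window if and only if $\cN(\Omega)\to\infty$. This holds whenever $\log\Omega_N=o(N)$. For $\Omega_i=2^{i-1}$ the height has bounded variance everywhere.

\medskip

Convergence of domino heights to the GFF goes back to Kenyon \cite{K}, and the general prediction is due to Kenyon and Okounkov \cite{KO}. For the Aztec diamond and its relatives see \cite{J,CJY,BG1,BG2,BL}. For lozenge tilings see \cite{P,H1,GH,BGG} and the recent work of Huang \cite{H2} on simply connected polygons. The GFF theorems in these papers concern domains that approach a fixed shape. Dimitrov, Fu and Zhou \cite{DFZ} obtained the GFF from the Airy line ensemble, that is, after an edge limit has been taken; the corresponding one-point theorem is due to Soshnikov \cite{So}. In random matrix theory, thresholds for mesoscopic fluctuations were found in \cite{DJ}, rates of convergence in \cite{LLW}, and local laws without logarithmic losses in \cite{BMP}.

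As in \cite{H1,GH}, we split each step of a Markov chain into a drift and a martingale increment. We follow these along complex characteristics, in the manner of Huang and Landon \cite{HL}. Two ingredients make the estimates uniform. The first is a pair of exact formulas for the moments of one step, akin to the identities for expected characteristic polynomials in \cite{GM}. The second is that, along a characteristic, the noise in the Stieltjes transform has the same order as the rate at which earlier errors are damped.

Section \ref{sec:model} describes the model, and Section \ref{sec:shape} contains the deterministic estimates. Section \ref{sec:lln} proves a Law of Large Numbers on all scales. The limit theorems are stated and proved in Section \ref{sec:clt}. Section \ref{sec:ex} treats boundary conditions and examples.

\section{The model description}\label{sec:model}

The constants $C,c$, and those implied by $O(\cdot)$ and $\asymp$, are absolute unless a dependence is indicated. We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable, $B(z,r)$ for a Euclidean disc, $\dist$ for the hyperbolic distance in $\HH$, and $b[z_1,\dots,z_r]$ for divided differences.

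\subsection{The Markov chain}

\begin{defi}
Draw the square lattice so that its cells have horizontal and vertical diagonals of length $1$. The rectangular Aztec diamond with boundary row $\Omega$ consists of the cells centered at $(\Omega_i-\frac12,0)$ for $1\le i\le N$, at $(x,k-\frac12)$ for $0\le x\le\Omega_N$, and at $(x-\frac12,k)$ for $1\le x\le\Omega_N$. Here $x,k$ are integers and $1\le k\le N$.
\end{defi}

Row $j$ consists of the cells centered at height $j/2$. In a uniformly random tiling, mark the dominos that join an even row to the row above it. Let $X_j$ be the set of abscissas of the marked cells of row $j$, for $0\le j\le2N-1$. It has $n_j=N-\lfloor j/2\rfloor$ points. For $x\in\R$ and an integer level $0\le k<N$ put
\[
h(x,k)=\#\{u\in X_{2k}:u>x\},\qquad h^\circ=h-\E h.
\]
At lattice vertices the usual domino height is $-4h$ plus a deterministic function \cite[Lemma 3.11]{BK}. Write $\VV(x)=\prod_{i<l}(x_l-x_i)$. With Weyl's dimension formula, \cite[Theorem 2.9 and Proposition 2.13]{BK} take the following form.

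\begin{prop}
The sequence $(X_j)$ is a Markov chain with $X_0=\Omega-\frac12$. Let $X_j=\{x_1<\dots<x_n\}$. For even $j$, the next state is $y=(x_i\pm\frac12)_{i\le n}$ with probability $2^{-n}\VV(y)/\VV(x)$. For odd $j$, it is $y=(y_i)_{i<n}$, where $y_i\in(x_i,x_{i+1})\cap(\mathbb Z+\frac12)$, with probability $(n-1)!\,\VV(y)/\VV(x)$.
\end{prop}

\subsection{Moments of one step}
Let $\E_j$ denote the expectation given $X_0,\dots,X_j$. Set
\[
Af(z)=\tfrac12\big(f(z+\tfrac12)+f(z-\tfrac12)\big),\qquad\delta f(z)=f(z+\tfrac12)-f(z-\tfrac12),
\]
\[
P_j(z)=\prod_{u\in X_j}(z-u),\qquad f_j(z)=\sum_{u\in X_j}\log(z-u),\qquad S_j=\delta f_j .
\]
All logarithms are principal. The function $S_j$ is the Stieltjes transform of the indicator of $X_j+[-\frac12,\frac12]$, and $S_0=S$. It maps $\HH$ into the strip $\Sigma=\{-\pi<\Im v<0\}$. The hyperbolic metric of $\Sigma$ is $|dv|/\rho(v)$, where $\rho(v)=-\sin\Im v$. Define
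\begin{align*}
&j\text{ even:}&\varsigma_j&=-1,&\psi_j(v)&=\tfrac v2-\log\tfrac{1+e^v}2,&a_j(v)&=-\tfrac12\tanh\tfrac v2,&W_j&=\frac{1/P_{j+1}}{A(1/P_j)},\\
&j\text{ odd:}&\varsigma_j&=1,&\psi_j(v)&=\tfrac v2+\log(1-e^{-v}),&a_j(v)&=\tfrac12\coth\tfrac v2,&W_j&=\frac{\gamma P_{j+1}}{\delta P_j},
\end{align*}
where $\gamma$ is an independent Gamma variable of shape $n_j$. Each $a_j=\psi_j'$ maps $\Sigma$ conformally onto $\HH$, and
\begin{equation}\label{eq:a}
a_0+a_1=\frac1{\sinh},\qquad a_j'=\varsigma_j(\tfrac14-a_j^2),\qquad|a_j'|=\frac{\Im a_j}\rho,\qquad|a_j|\le\frac1\rho .
\end{equation}
The function $b_j=a_j\circ S_j$ is rational with real coefficients and maps $\HH$ to $\HH$.

\begin{lem}\label{lem:exact}
On $\HH$ we have
\begin{equation}\label{eq:step}
\Im f_{j+1}=\Im\big(Af_j+\psi_j(S_j)\big)+\xi_j,\qquad\xi_j:=\varsigma_j\operatorname{Arg}W_j\in(-\pi,\pi).
\end{equation}
For $r\le n_j$ and non-real $z_1,\dots,z_r$,
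\begin{equation}\label{eq:mom}
\VV(z)\,\E_j\prod_{i=1}^rW_j(z_i)=\prod_{i=1}^r\big(A_{z_i}+b_j(z_i)\delta_{z_i}\big)\VV(z).
\end{equation}
\end{lem}

\begin{proof}
The exponential of $f_{j+1}-Af_j-\psi_j(S_j)$ is a positive multiple of $W_j^{\varsigma_j}$. This function is the difference of $f_{j+1}(z)-f_j(z+\frac12)$ and $\psi_j(S_j)-S_j/2$. By interlacing, both have imaginary part in $[0,\pi)$ for even $j$ and in $(-\pi,0)$ for odd $j$. This proves \eqref{eq:step}.

Let $x=X_j$ and $n=n_j$, and suppose that $j$ is even. The Cauchy--Vandermonde identity is
\[
\frac{\VV(x)\VV(z)}{\prod_iP_j(z_i)}=\pm\det\Big[1,x_l,\dots,x_l^{n-r-1},\frac1{z_1-x_l},\dots,\frac1{z_r-x_l}\Big]_{l=1}^n .
\]
The operator $A$ is unitriangular on polynomials, and $A_x(z-x)^{-1}=A_z(z-x)^{-1}$. So averaging in all the $x_l$ has the same effect as averaging in all the $z_i$. Hence $\E_j[\VV(z)/\prod P_{j+1}(z_i)]=\prod A_{z_i}[\VV(z)/\prod P_j(z_i)]$. Now use $A(fg)=Af\,Ag+\frac14\delta f\,\delta g$.

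Suppose that $j$ is odd. In the determinant $\VV(x,z)=\VV(x)\VV(z)\prod P_j(z_i)$, apply $\delta$ to each row $z_i$ and take differences of consecutive rows $x_l$. We have $x_{l+1}^d-x_l^d=\sum\delta[y_l^d]$, summed over the allowed $y_l$, and $\delta[y^d]$ has leading term $dy^{d-1}$. Therefore $\prod\delta_{z_i}\VV(x,z)=(n+r-1)!\sum_y\VV(y,z)$. As $\E\gamma^r=(n+r-1)!/(n-1)!$, this says that $\VV(z)\E_j\prod\gamma P_{j+1}(z_i)=\prod\delta_{z_i}[\VV(z)\prod P_j(z_i)]$. Now use $\delta(fg)=Af\,\delta g+\delta f\,Ag$.
\end{proof}

\section{Properties of the limit shape}\label{sec:shape}

\subsection{Stieltjes transforms}
We often use the Schwarz--Pick lemma in the following form, together with Cauchy's estimates. On $B(z,\frac34\Im z)$, a holomorphic map $T:\HH\to\Sigma$ satisfies $\rho(T)\asymp\rho(T(z))$ and $|T-T(z)|\le C\rho(T(z))$. The same holds for maps $b:\HH\to\HH$, with $\Im b$ in place of $\rho(T)$.

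Extend such a map $b$ by reflection. By the Herglotz representation, $b[z,w]=\alpha+\int\frac{d\sigma_b(u)}{(u-z)(u-w)}$ with $\alpha\ge0$ and $\sigma_b\ge0$. With $\theta_b(z)=\Im b(z)/\Im z$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dd}
|b[z,w]|\le\sqrt{\theta_b(z)\theta_b(w)},\qquad|b[z,\zeta,w]|\le\sqrt{\theta_b(z)\theta_b(w)}\big/|\Im\zeta|.
\end{equation}
We also need the positive semidefinite kernel
\[
c_b(z,w)=\tfrac12\Re\big(b[z,\bar w]-b[z,w]\big)=\int\frac{\Im z}{|u-z|^2}\frac{\Im w}{|u-w|^2}\,d\sigma_b(u),\qquad z,w\in\HH .
\]

Call $T(z)=\int\frac{\varrho(u)du}{z-u}$ \emph{admissible of mass $n>0$} if $0\le\varrho\le1$, $\varrho$ has compact support and $\int\varrho=n$. Put $M_T(z)=\Im z\,\rho(T(z))$ and $h_T(x)=\int_x^\infty\varrho$. Informally, $M_T(z)$ counts the particles or the holes, whichever are fewer, within distance $\Im z$ of $\Re z$. Let $\mathsf P_z$ be the Poisson measure of $z\in\HH$ on $\R$.

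\begin{lem}\label{lem:T}
Let $T$ be admissible of mass $n$, and let $z=x+\ii y$, $z'=x+\ii y'$ with $y\le y'$. The function $\log\rho(T)$ is $1$-Lipschitz for $\dist$, and $M_T(z)$ is nondecreasing in $y$ with limits $0$ and $n$. Moreover,
\[
y|T(z)|\le n,\qquad y|T(z)-T(z')|\le M_T(z'),\qquad\Big|\pi h_T(x)-\pi\!\int\! h_T\,d\mathsf P_z+y\Re T(z)\Big|\le CM_T(z).
\]
\end{lem}

\begin{proof}
The limits and the first inequality are immediate. The bound $|T'(z)|\le\rho(T(z))/y=M_T(z)/y^2$ gives the Lipschitz property, the monotonicity and, by integration, the second inequality. The last expression equals $\int\mathsf K(\frac{x-u}y)\varrho(u)du$, where $\mathsf K(w)=\pi\mathbf 1_{w<0}-\arg(w+\ii)+w/(1+w^2)$. Since $\mathsf K$ is odd, we may replace $\varrho$ by $\varrho-1$. Since $|\mathsf K(w)|\le C/(1+w^2)$, the integral is at most $Cy\min(|\Im T|,\pi-|\Im T|)$.
\end{proof}

\subsection{Characteristics}
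Put $g_j(s)=s-\sum_{l<j}a_l(S(s))$, so that $g_{2k}(s)=s-kF(s)$. The next lemma is a version of the subordination argument of free probability, cf.\ \cite{Bi}.

\begin{lem}\label{lem:char}
For $0\le j\le2N-1$, the function $g_j$ maps $\{s\in\HH:\Im g_j(s)>0\}$ conformally onto $\HH$. If $\omega_j$ is its inverse, then $\mathbf S_j=S\circ\omega_j$ is admissible of mass $n_j$. Let $\varrho_j$ be its density and $\mathbf f_j(z)=\int\log(z-u)\varrho_j(u)du$. If $g_{j+1}(s)\in\HH$ and $v=S(s)$, then
\begin{equation}\label{eq:detstep}
\Im\big(\mathbf f_{j+1}(g_{j+1}(s))-\mathbf f_j(g_j(s))\big)=\Im\big(\psi_j(v)-va_j(v)\big).
\end{equation}
\end{lem}

\begin{proof}
We have $g_j(s)=n_js/N+\alpha+\sum\sigma_i/(s-u_i)$ with real $\alpha,u_i$ and $\sigma_i>0$. For $z\in\HH$ the equation $g_j(s)=z$ has no real roots, so the number of its roots in $\HH$ is constant. As $z\to\ii\infty$, one root tends to infinity in $\HH$ and the others are $u_i+\sigma_i/z+O(z^{-2})\notin\HH$. So this number is one. The function $\mathbf S_j$ takes values in $\Sigma$. Near infinity it is analytic, real on $\R$ and asymptotic to $n_j/z$. Hence it is admissible. The two holomorphic functions in \eqref{eq:detstep} have the same derivative $-S\cdot(a_j\circ S)'$. As $s\to\ii\infty$, both imaginary parts tend to $(n_{j+1}-n_j)\pi/2$.
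\end{proof}

We call $\mathbf h(x,k)=\int_x^\infty\varrho_{2k}$ the \emph{limit shape} of the given domain.

\subsection{The liquid region}
The root count above applies to $s-\kappa F(s)$ for every real $\kappa\in(0,N)$. By the open mapping theorem, a real number also has at most one preimage in $\HH$. So $(\chi,\kappa):\HH\to\R\times(0,N)$ is injective. Its image is the \emph{liquid region}, and we denote the inverse map by $t(x,\kappa)$. Put $L(x,\kappa)=L(t(x,\kappa))$ at liquid points and $L(x,\kappa)=0$ elsewhere.

The measure $\sigma_F$ is nonzero, because $a_0\circ S$ is nonconstant and vanishes at $\ii\infty$. For $s\in\HH$ and $y=\Im s$ set
\[
\mathcal J(s)=\int\frac{d\sigma_F(u)}{(u-s)^2(u-\bar s)},\qquad\text{so that}\qquad\Im\mathcal J(s)=y\int\frac{d\sigma_F(u)}{|u-s|^4}>0 .
\]
For $g(s)=s-\kappa F(s)$ the Herglotz representation gives
\begin{equation}\label{eq:gprime}
g'(s)=\Im g(s)/y-2\ii\kappa y\mathcal J(s).
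\end{equation}

\begin{lem}\label{lem:dist}
There is $c_0\in(0,\frac12)$ such that, whenever $\Im g(s)\ge0$, we have $g'(s)\ne0$ and $|g'/g'(s)-1|\le\frac12$ on $B(s,c_0y)$. In particular, the image of this disc contains $B(g(s),c_0y|g'(s)|/2)$.
\end{lem}

\begin{proof}
The first term in \eqref{eq:gprime} is nonnegative and the second has positive real part. Thus $|g'(s)|\ge2\kappa y|\mathcal J(s)|$. For $|s'-s|\le y/2$,
\[
g''(s')=-2\kappa\int\frac{d\sigma_F(u)}{(u-s')^3}=-2\kappa\big(\mathcal J(s)+O(\Im\mathcal J(s))\big)=O(|g'(s)|/y).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:chart}
We have $0<L(t)\le2M_S(t)$, and $\log L$ is $C$-Lipschitz for $\dist$. Given $t_0\in\HH$, put
\[
\ell_0=(1-\kappa(t_0)F'(t_0))\Im t_0,\qquad\Lambda(x,\kappa)=\big(x-\chi(t_0)+(\kappa-\kappa(t_0))F(t_0)\big)/\ell_0 .
\]
With $t=\Re t_0+\zeta\Im t_0$, the map $\Theta(\zeta)=\Lambda(\chi(t),\kappa(t))$ is a diffeomorphism of a neighborhood of $\ii$ onto $B(0,c_1)$, for an absolute $c_1\in(0,1)$. The derivatives of $\Theta^{\pm1}$ of each order have absolute bounds.

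If $|\kappa-\kappa'|\le1$, then $1+L(x,\kappa)\asymp1+L(x,\kappa')$. If also $L(x,\kappa)\ge C$, then both points are liquid and $\dist(t(x,\kappa),t(x,\kappa'))\le C/L(x,\kappa)$.
\end{lem}

\begin{proof}
The upper bound on $L$ follows from $\kappa|F'|\le1$. By \eqref{eq:gprime}, $1-\kappa(t)F'(t)=-2\ii\kappa(t)\Im t\,\mathcal J(t)\ne0$. A derivative of $\mathcal J$ of order $r\ge1$ is at most $C_r\int|u-t|^{-3-r}d\sigma_F\le C_r|\mathcal J|(\Im t)^{-r}$. So on $B(\ii,\frac12)$ the $\zeta$-derivatives of each positive order of $\log\mathcal J$, $\log\kappa$ and $F/\Im F(t_0)$ are bounded. With Lemma \ref{lem:T}, this gives the Lipschitz property.

Differentiating \eqref{eq:SF} gives $d\chi+F\,d\kappa=(1-\kappa F')dt$. With $R=(1-\kappa F')(t)/(1-\kappa F')(t_0)$, it follows that
\[
d\Theta=R\,d\zeta+\frac{F(t_0)-F(t)}{\Im F(t)}\cdot\frac{\Im(\ell_0R\,d\zeta)}{\ell_0}.
\]
So $\Theta$ has bounded derivatives and $d\Theta(\ii)$ is the identity, and the inverse function theorem applies. Finally, $|\sinh v|\ge\rho(v)$, so changing $\kappa$ by at most $1$ changes $\Lambda$ by at most $1/L(t_0)$. The last assertions follow.
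\end{proof}

\subsection{Gaussian Free Field}
The GFF $\GF$ on $\HH$ is the centered Gaussian field with covariance $G(s,s')=\frac1{2\pi}\log|(s-\bar s')/(s-s')|$. It can be integrated against any measure $\mu$ with $\iint G\,d|\mu|d|\mu|<\infty$.

In what follows $p=(z,k)$ denotes a pair with $z\in\HH$ and $k\in\{1,\dots,N-1\}$. Put
\[
s(p)=\omega_{2k}(z),\qquad M(p)=M_{\mathbf S_{2k}}(z),\qquad\cY(p)=\sqrt\pi\int\GF(t(x,k))\,\mathsf P_z(dx).
\]
Integrals involving $t(x,k)$ always run over the liquid points. Let $\Gamma(p,p')=\E\cY(p)\cY(p')\ge0$.

\begin{lem}\label{lem:Gamma}
Let $k\le k'$, $s=s(p)$ and $s'=s(p')$. Then $\Gamma(p,p')=\pi G(s,s')-\pi G(z,g_{2k}(s'))$, understood by continuity when $s=s'$.
\end{lem}

\begin{proof}
Fix $w\in\HH$, and consider $G(\omega_{2k}(z),w)-G(z,g_{2k}(w))$, with the second term omitted if $g_{2k}(w)\notin\HH$. This function is harmonic in $z\in\HH$. It is bounded, apart from at most logarithmic growth at $g_{2k}(w)$ when that point is real. So it is the Poisson integral of its boundary values. The limit $\omega_{2k}(x+\ii0)$ equals $t(x,k)$ at liquid points and is real at almost all other points. The function therefore equals $\int G(t(x,k),w)\mathsf P_z(dx)$. Apply this first on level $k'$ with $w=t(x,k)$, for which $g_{2k'}(w)\notin\HH$, and then on level $k$ with $w=s'$.
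\end{proof}

\begin{lem}\label{lem:vert}
Let $p=(x+\ii y,k)$, $p'=(x+\ii y',k)$ with $y\le y'$, and $L=L(x,k)$. Then
\[
2\Gamma(p,p)=\log\Big(1+\frac L{M(p)}\Big)+O(1),\qquad\Var(\cY(p)-\cY(p'))\le\frac12\log\frac{M(p')}{M(p)}+C .
\]
If $L>0$, put $t=t(x,k)$ and $\ell=L/\rho(S(t))$. Then $M(x+\ii\ell,k)\ge cL$, and hence $L\le C(N-k)$. There is $C_1$ such that $L\ge C_1M(p)$ implies $\dist(s(p),t)\le CM(p)/L$.
\end{lem}

\begin{proof}
Write $g=g_{2k}$, $s=s(p)$, $s'=s(p')$. If $L>0$, apply Lemma \ref{lem:dist} at $t$, noting that $\ell=|g'(t)|\Im t$. For $y\le c_0\ell/4$ we get $\dist(s,t)\le Cy/\ell$ and $M(p)\asymp Ly/\ell$. Together with the monotonicity of $M$, this proves the assertions about $t$.

By Lemma \ref{lem:Gamma},
\[
e^{2\Gamma(p,p')}=\frac{|s-\bar s'|}{y+y'}\,|g[s,s']|,\qquad e^{2\Gamma(p',p')}=\frac{|g'(s')|\Im s'}{y'} .
\]
Suppose that $L\ge C_1M(p')$ or $e^{2\Gamma(p',p')}\ge4/c_0$. Then the disc of Lemma \ref{lem:dist}, centered at $t$ or at $s'$ respectively, contains a preimage of the segment $[x,x+\ii y']$. So $(x,k)$ is liquid, and both displayed quantities are $\asymp|g'(t)|\Im t/y'\asymp L/M(p')$. Otherwise $L/M(p')$ and $\Gamma(p',p')$ are both bounded. Since $\Gamma\ge0$, in all cases
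\[
2\Gamma(p',p')=\log(1+L/M(p'))+O(1),\qquad\Gamma(p,p')\ge\Gamma(p',p')-C .
\]
The same formula holds for $\Gamma(p,p)$, and the variance bound follows.
\end{proof}

\section{Law of Large Numbers on all scales}\label{sec:lln}

\subsection{Estimates for one step}
Let $\xi_j^\circ=\xi_j-\E_j\xi_j$.

\begin{lem}\label{lem:noise}
Condition on $X_j$, and write $b=b_j$. Suppose that $M_{S_j}(z_i)\ge4$, and put $\epsilon_i=\theta_b(z_i)/M_{S_j}(z_i)$. Then
\begin{align*}
\E_j\xi_j(z_1)&=-\tfrac12\varsigma_j\Im b'(z_1)+O(\epsilon_1),&\E_j\xi_j^\circ(z_1)\xi_j^\circ(z_2)&=c_b(z_1,z_2)+O(\epsilon_1+\epsilon_2),\\
\E_j\xi_j^\circ(z_1)^4&=O(\epsilon_1),&\E_j\xi_j^\circ(z_1)\xi_j^\circ(z_2)\xi_j^\circ(z_3)&=O(\epsilon_1+\epsilon_2+\epsilon_3).
\end{align*}
\end{lem}

\begin{proof}
Write $w=W_j-1$, $\theta=\theta_b$ and $M=M_{S_j}$. By \eqref{eq:a}, $\theta(z)\le|b(z)|/\Im z\le1/M(z)$. Also $n_j\ge4$. Formula \eqref{eq:mom} with $r\le3$ gives $\E_jw=0$ and
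\begin{gather*}
\E_jw(z_1)w(z_2)=b[z_1,z_2],\\
\E_jw(z_1)w(z_2)w(z_3)=2b[z_1,z_2]b[z_2,z_3]-2b(z_2)b[z_1,z_2,z_3].
\end{gather*}
By \eqref{eq:dd}, the third moment has modulus at most $4\sqrt{\theta(z_1)\theta(z_3)}/M(z_2)$. By symmetry it is at most $4(\epsilon_1\epsilon_2\epsilon_3)^{1/3}$. The same holds if some of the $z_i$ are conjugated, and $w(\bar z)=\overline{w(z)}$.

We claim that $\E_j|w(z)|^4\le C\theta(z)/M(z)$. Let $y=\Im z$. Take $\zeta_1,\zeta_2$ on the circles of radii $y/4$ and $y/2$ about $z$, and $\zeta_3,\zeta_4$ on the conjugate circles. By \eqref{eq:mom}, $\E_j\prod W_j(\zeta_i)$ is the average of $\prod_{i<l}\big(1+\frac{e_i-e_l}{\zeta_i-\zeta_l}\big)$ over $e_i=\pm\frac12$, with the product of the complex weights $\frac12\pm b(\zeta_i)$. Expand this product as a sum over graphs. By inclusion--exclusion, $\E_j\prod w(\zeta_i)$ is the sum over graphs without isolated vertices. Regard it as a polynomial $\mathcal Q$ in the four values $b(\zeta_i)$.

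Each such graph has at least two edges. So $\mathcal Q=O(M(z)^{-2})$ when its arguments are $O(y/M(z))$, and by Cauchy's estimate $\nabla\mathcal Q=O(1/(yM(z)))$ there. For a constant $\alpha$ the operator $A+\alpha\delta$ is unitriangular on polynomials, so $\mathcal Q(\alpha,\alpha,\alpha,\alpha)=0$. All four values $b(\zeta_i)$ are within $C\theta(z)y$ of $\Re b(z)$. Hence $|\E_j\prod w(\zeta_i)|\le C\theta(z)/M(z)$. The maximum principle on the polydisc proves the claim.

A product of variables $\xi_j(z_i)$ is a bounded function of the $w(z_i)$, smooth near the origin. It therefore equals its cubic Taylor polynomial up to $O(\sum|w(z_i)|^4)$. Take expectations, using $\operatorname{Arg}(1+w)=\Im(w-w^2/2+w^3/3)+O(|w|^4)$. Centering does not affect the estimates, because $\theta(z_i)^2\le\epsilon_i$.
\end{proof}

Define
\[
Y_j(z)=\Im(f_j(z)-\mathbf f_j(z)),\qquad U_j(z)=\Im z\,(S_j(z)-\mathbf S_j(z)).
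\]
Along the \emph{characteristic} $z_j=g_j(s)$ starting from $s\in\HH$, as long as $z_j\in\HH$, we write
\[
y_j=\Im z_j,\quad M_j=y_j\rho(S(s)),\quad\theta_j=\Im a_j(S(s))/y_j,\quad U_j=U_j(z_j),\quad q_j=2c_{b_j}(z_j,z_j).
\]
Then $\theta_j\le1/M_j$ and $M_{j+1}=(1-\theta_j)M_j$. Consequently, for $\alpha>0$,
\begin{equation}\label{eq:sums}
\sum_{l<j}\theta_lM_l^{-\alpha}\le\alpha^{-1}M_j^{-\alpha},\qquad\sum_{i\le l<j}\theta_l\le\log(M_i/M_j).
\end{equation}
From now on $m$ is a sufficiently large absolute constant.

\begin{lem}\label{lem:drift}
Suppose that $M_j\ge m$ and $|U_j|\le M_j^{1/4}$. Then $0\le q_j\le C\theta_j\le\frac12$, $|U_{j+1}-\E_jU_{j+1}|\le C$, and
\begin{gather}
Y_{j+1}(z_{j+1})-Y_j(z_j)=\xi_j^\circ(z_{j+1})+O\big(\theta_j(1+|U_j|^2)/M_j\big),\label{eq:Ystep}\\
|\E_jU_{j+1}|\le(1-q_j)|U_j|+C\theta_jM_j^{-1/2},\qquad\E_j|U_{j+1}-\E_jU_{j+1}|^2\le C(q_j+\theta_j/M_j).\label{eq:Ustep}
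\end{gather}
Moreover $Y_0(s)=O(1/M_0)$.
\end{lem}

\begin{proof}
We omit the index $j$ and write $T=S_j$, $v=S(s)$, $\rho=\rho(v)$, $a_*=a(v)$. By \eqref{eq:a}, $\max(1,|a_*|)\le y/M$ and $|\frac14-a_*^2|=\theta y^2/M$. Since $|T(z)-v|\le\rho/2$, on $B=B(z,y/2)$ we have
\begin{equation}\label{eq:good}
\rho(T)\asymp\rho,\qquad|T-v|\le C\rho,\qquad\theta_b\asymp\theta,\qquad|b-a_*|\le C\theta y .
\end{equation}
This gives the bound on $q$.

Next, $f'''(\zeta)=2\sum_{u\in X_j}(\zeta-u)^{-3}=O(|\Im T(\zeta)|/y^2)$ on $B$. The same sum over the unoccupied sites is $O((\pi-|\Im T(\zeta)|)/y^2)$. The sum over all sites is $O(e^{-\pi y})$, and $\rho\ge1/y$. Hence $f'''=O(\rho/y^2)$ and $f''=T'+O(\rho/y^2)$ on $B(z,y/3)$. For $j=0$ we have $\mathbf f_0(s)=\int_{-1/2}^{1/2}f_0(s+u)du$, so $Y_0(s)=O(\rho/y_0)=O(1/M_0)$.

For $|\zeta-z|\le y/4$ let
\[
\Delta(\zeta)=f_{j+1}(\zeta-a_*)-f(\zeta)-\psi(v)+va_* .
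\]
Put $\beta=\psi(T)-\psi(v)-a_*(T-v)$, which is $O(\theta M)$ on $B$. By \eqref{eq:step},
\[
\Im\Delta(\zeta)=\Im\big[(Af+a_*\delta f)(\zeta-a_*)-f(\zeta)\big]+\Im\beta(\zeta-a_*)+\xi_j(\zeta-a_*).
\]
The bracket is an error of linear interpolation and equals $(\frac14-a_*^2)f[\zeta-a_*-\frac12,\zeta-a_*+\frac12,\zeta]$. We use Taylor's formula, Lemma \ref{lem:noise} and $\varsigma b'=(\frac14-b^2)T'$. With errors $O(\theta/M)$, and with the right sides evaluated at $\zeta$,
\[
[\,\cdots]\approx\tfrac12(\tfrac14-a_*^2)T',\quad\beta(\zeta-a_*)\approx\beta-a_*(b-a_*)T',\quad\E_j\xi_j(\zeta-a_*)\approx-\tfrac12\Im\big((\tfrac14-b^2)T'\big).
\]
Adding these, we obtain
\begin{equation}\label{eq:D}
\Im\Delta(\zeta)=\xi_j^\circ(\zeta-a_*)+\Im D(\zeta)+O(\theta/M),\qquad D=\beta+\tfrac12(b-a_*)^2T',
\end{equation}
where the error depends only on $X_j$. We have $D=O(\theta M)$ on $B$, and
\[
y(b(z)-a_*)=a'(T(z))\,U\,(1+O(|U|/M))=O(\theta y^2|U|/M).
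\]
Since $T'(z)=O(M/y^2)$ and $T''(z)=O(M/y^3)$, it follows that
\[
D(z)=O(\theta|U|^2/M),\qquad y\,\delta D(z)=yD'(z)+O(\theta/M)=b'(z)U+O\big(\theta(1+|U|^2)/M\big).
\]
By \eqref{eq:detstep} the left side of \eqref{eq:Ystep} is $\Im\Delta(z)$, so \eqref{eq:Ystep} holds.

Next, $U_{j+1}=(1-\theta)(U+y\,\delta\Delta(z))$. By the Schwarz integral formula, $y\,\delta\Delta(z)$ is the integral of $\Im\Delta$ against a fixed complex measure of total variation $O(1)$ on the circle $|\zeta-z|=y/4$. So $U_{j+1}-\E_jU_{j+1}$ is bounded. Its variance is $O(q+\theta/M)$ by Lemma \ref{lem:noise} and Harnack's inequality for $c_b$. Since $\theta_b(z)=\theta(1+O(|U|/M))$, \eqref{eq:D} also gives
\[
\E_jU_{j+1}=(1-\theta_b(z)+b'(z))U+O\big(\theta(1+|U|^2)/M\big).
\]
Finally, $q=\theta_b(z)-\Re b'(z)$, so $|1-\theta_b(z)+b'(z)|\le1-q+C\theta^2$.
\end{proof}

\subsection{Concentration of the Stieltjes transform}
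Consider a characteristic up to a time $J\le2N-1$ with $M_J\ge m$. Let $\tau$ be the first $j\le J$ with $|U_j|>M_j^{1/4}$, and $\tau=\infty$ if there is none. Put $\mathbf b_j=a_j\circ\mathbf S_j$ and $U_j^*=y_j\sup_{B(z_j,y_j/4)}|S_j-\mathbf S_j|$. By Cauchy's formula, $\|U_j^*\|_r\le C\sup_z\|U_j(z)\|_r$. For $j<\tau$ the bounds \eqref{eq:good} hold for both $S_j$ and $\mathbf S_j$, so
\begin{equation}\label{eq:bb}
|b_j-\mathbf b_j|\le Cy_j\theta_jU_j^*/M_j\quad\text{on }B(z_j,y_j/4).
\end{equation}

\begin{prop}\label{prop:lln}
For all $\Omega$, $j$, $z\in\HH$ and $r\ge1$ we have $\|U_j(z)\|_r\le C_r$. Along a characteristic, $\PP(\tau\le j)\le C\exp(-M_j^{1/4}/2)$ for $j\le J$.
\end{prop}

\begin{proof}
Fix $\Omega$ and put $\Xi=\sup_{j,z}\E|U_j(z)|$, which is at most $2N$.

\emph{Step 1: a random clock.} The Hessian of $u\mapsto\cosh|u|$ has norm at most $\cosh|u|$. Also $\cosh((1-q)x)\le e^{-qx\tanh(x/2)}\cosh x$ for $x\ge0$ and $0\le q\le\frac12$. Hence for $j<\tau\wedge J$, Lemma \ref{lem:drift} gives
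\[
\E_j\cosh|U_{j+1}|\le e^{C\theta_jM_j^{-1/2}+Cq_j}\cosh\big((1-q_j)|U_j|\big)\le e^{C\theta_jM_j^{-1/2}}\big(e^{-q_j}\cosh|U_j|+C'q_j\big).
\]
Let $Q_j=\sum_{l<j}q_l$ and $\Pi_j=\prod_{l<j}e^{C\theta_lM_l^{-1/2}}$. The latter is bounded by \eqref{eq:sums}. For a suitable $C''$, the process $e^{Q_j}(\Pi_j^{-1}\cosh|U_j|-C'')$ is a supermartingale up to time $\tau\wedge J$, and $U_0=0$. Fix $Q\ge0$. Stop the process as soon as $Q_j>Q+1$, or $Q_j\ge Q$ and $|U_j|>\lambda$. Optional stopping gives
\begin{equation}\label{eq:clock}
\PP\big(\exists j\le\tau\wedge J:\ Q_j\in[Q,Q+1],\ |U_j|>\lambda\big)\le Ce^{-\lambda}.
\end{equation}

\emph{Step 2: comparison with a deterministic clock.} For $\mu\ge M_J$ and $\lambda\ge1$, let $\mathcal A(\mu,\lambda)$ be the event that $|U_j|>\lambda$ for some $j\le\tau\wedge J$ with $M_j\in[\mu,2\mu]$. Let $i$ be the first index with $M_i\le2e^\lambda\mu$. Either $i=0$ or $M_i\ge e^\lambda$. With $\mathbf q_l=2c_{\mathbf b_l}(z_l,z_l)$, the estimates \eqref{eq:bb} and \eqref{eq:sums} give
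\[
\E\sum_{l<i\wedge\tau}|q_l-\mathbf q_l|\le C\Xi e^{-\lambda}.
\]
Suppose that this sum is at most $1$. By \eqref{eq:sums}, each $j$ allowed in $\mathcal A(\mu,\lambda)$ then satisfies $|Q_j-\sum_{l<i}\mathbf q_l|\le C\lambda$. Applying \eqref{eq:clock} to $O(\lambda)$ unit intervals, we get
\[
\PP(\mathcal A(\mu,\lambda))\le C(\lambda+\Xi)e^{-\lambda}\le C(1+\Xi)e^{-\lambda/2}.
\]
Sum this over $\mu=M_j,2M_j,4M_j,\dots$ with $\lambda=\mu^{1/4}$. The result is
\begin{equation}\label{eq:tau}
\PP(\tau\le j)\le C(1+\Xi)\exp(-M_j^{1/4}/2).
\end{equation}
Hence $\PP(|U_J|>\lambda)\le\PP(\tau\le J)+\PP(\mathcal A(M_J,\lambda))\le C(1+\Xi)\exp(-\lambda^{1/4}/2)$ for $m\le\lambda\le M_J$.

\emph{Step 3: all points of $\HH$.} We claim that for all $J$, $z$ and $\lambda\ge m$,
\begin{equation}\label{eq:tail}
\PP(|U_J(z)|>4\lambda)\le C(1+\Xi)\exp(-\lambda^{1/4}/2).
\end{equation}
If $M_{\mathbf S_J}(z)\ge\lambda$, use Step 2 for the characteristic ending at $z$. If $n_J\le\lambda$, then $|U_J(z)|\le2\lambda$. Otherwise there is $z'$ vertically above $z$ with $M_{\mathbf S_J}(z')=\lambda$. Lemma \ref{lem:T} gives
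\[
|U_J(z)|\le|U_J(z')|+M_{S_J}(z')+\lambda\le2|U_J(z')|+2\lambda,
\]
and we use Step 2 at $z'$. Integrating \eqref{eq:tail} from a large absolute constant $\lambda_0$, we find $\Xi\le4\lambda_0+(1+\Xi)/2$. So $\Xi\le C$, and the proposition follows from \eqref{eq:tau} and \eqref{eq:tail}.
\end{proof}

\section{Central Limit Theorem}\label{sec:clt}

\subsection{Statement of the theorems}
A \emph{window} is a boundary row $\Omega$, of any length, together with a point $t_0\in\HH$. Its height field is
\[
H(\zeta)=\sqrt\pi\,h^\circ(\chi(t),\lfloor\kappa(t)\rfloor),\qquad t=\Re t_0+\zeta\Im t_0,\quad\zeta\in\HH .
\]
Write $\langle H,\phi\rangle=\int H\phi\,d^2\zeta$. Let $\mathcal T_r$ be the set of $\Phi\in C^4(\R)$ with $|\Phi^{(i)}(x)|\le(1+|x|)^r$ for $0\le i\le4$. Up to constant factors, these classes contain all polynomials, sines and cosines.

\begin{thm}[Central Limit Theorem]\label{thm:main}
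Let $K\subset\HH$ be compact, let $\phi$ be a real function supported in $K$ with $\|\phi\|_{C^4}\le R$, and let $\Phi\in\mathcal T_r$. For every window,
\begin{equation}\label{eq:main}
\big|\E\Phi(\langle H,\phi\rangle)-\E\Phi(\langle\GF,\phi\rangle)\big|\le\frac{C(K,R,r)}{L(t_0)} .
\end{equation}
For every sequence of windows the following are equivalent:
\begin{enumerate}
\item $L(t_0)\to\infty$;
\item $\langle H,\phi\rangle\to\langle\GF,\phi\rangle$ in law for every $\phi\in C_c^\infty(\HH)$;
\item $H\to\GF$ in law in the Sobolev space $W^{-\alpha,2}_{\rm loc}(\HH)$, for every $\alpha>0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sections}
Let $\Omega$ be arbitrary, $1\le k_1,\dots,k_d\le k<N$, and $\sum_i\|\phi_i\|_{C^4[0,1]}\le R$. Put
\[
I=\sqrt\pi\sum_i\int_0^1\phi_i(x)h^\circ(\Omega_Nx,k_i)\,dx,\qquad\mathcal I=\sum_i\int_0^1\phi_i(x)\GF(t(\Omega_Nx,k_i))\,dx .
\]
Then $|\E\Phi(I)-\E\Phi(\mathcal I)|\le C(R,r)/(N-k)$ for all $\Phi\in\mathcal T_r$.
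\end{thm}

\begin{thm}\label{thm:point}
For all $\Omega$, $x\in\R$ and $1\le k<N$, with $L=L(x,k)$,
\[
|\E h(x,k)-\mathbf h(x,k)|\le C,\qquad\Big|\sqrt{\Var h(x,k)}-\sqrt{\tfrac1{2\pi^2}\log(1+L)}\Big|\le C,
\]
and $\|h^\circ(x,k)\|_r\le C_r\sqrt{\log(2+L)}$. Along any sequence with $L\to\infty$, the variable $h^\circ(x,k)/\sqrt{\Var h(x,k)}$ converges in law to a standard Gaussian.
\end{thm}

\begin{cor}\label{cor:limit}
Let $N\to\infty$, and suppose that the empirical measure of the points $\Omega_i/N$ converges weakly to a probability measure $\eta$, whose support may be unbounded. Define $\chi_\eta,\kappa_\eta$ by \eqref{eq:SF}, with the Stieltjes transform of $\eta$ in place of $S$, and let $t_\eta$ be the inverse map. Then
\[
\sqrt\pi\,h^\circ(N\chi_\eta(\cdot),\lfloor N\kappa_\eta(\cdot)\rfloor)\to\GF\quad\text{in law in }W^{-\alpha,2}_{\rm loc}(\HH),\text{ for every }\alpha>0 .
\]
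If also $\Omega_N=O(N)$, then $\sqrt\pi\int\phi(x)h^\circ(Nx,\lfloor N\kappa\rfloor)dx\to\int\phi(x)\GF(t_\eta(x,\kappa))dx$, jointly for finitely many $\phi\in C^4(\R)$ and $\kappa\in(0,1)$.
\end{cor}

\begin{rem}
For polynomial $\phi$ the last statement is \cite[Theorem 6.3]{BK}, up to an immaterial shift of $x$ by $1/(2N)$. The rates above refer to the complex structure of the finite domain, since the boundary measure may converge arbitrarily slowly. The range $\alpha>0$ is optimal because $\GF\notin L^2_{\rm loc}$. Optimality of the rate is proved only for Theorem \ref{thm:sections}, see Section \ref{sec:sharp}. We do not prove convergence of pointwise correlation functions.
\end{rem}

\subsection{Martingale approximation}
For $p=(z,k)$ put $Y(p)=Y_{2k}(z)=\pi\int(h-\mathbf h)(x,k)\,\mathsf P_z(dx)$. We have $|h(\cdot,k)-h_{S_{2k}}|\le\frac12$ and $M_{S_{2k}}(z)\le M(p)+|U_{2k}(z)|$. So Lemma \ref{lem:T} and Proposition \ref{prop:lln} give
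\begin{equation}\label{eq:hY}
\|\pi(h-\mathbf h)(\Re z,k)-Y(p)\|_r\le C_r(1+M(p)).
\end{equation}
If $M(p)\ge m$, take the characteristic starting from $s(p)$, with $J=2k$, and set
\[
d_j(p)=\mathbf 1_{j<\tau\wedge2k}\,\xi_j^\circ(z_{j+1}),\qquad\cM(p)=\sum_jd_j(p),\qquad\epsilon_j(p)=\mathbf 1_{j<2k}\,\theta_j/M_j .
\]
By \eqref{eq:sums}, $\sum_j\epsilon_j(p)\le1/M(p)$. Primes will refer to a second such pair $p'$. The kernel $\gamma_j(p,p')=\mathbf 1_{j<2k}\mathbf 1_{j<2k'}c_{\mathbf b_j}(z_j,z_j')$ is deterministic and positive semidefinite. We use Burkholder's inequality \cite{Bu} in the following form: martingale differences bounded by $R$ satisfy $\|\sum d_j\|_r\le C_r(R+\|\sum\E_jd_j^2\|_r^{1/2})$ for $r\ge1$.

\begin{prop}\label{prop:mart}
If $M(p),M(p')\ge m$, then for all $r\ge1$,
\begin{gather}
\Big|\sum_j\gamma_j(p,p')-\Gamma(p,p')\Big|+\sum_j\big\|\E_jd_j(p)d_j(p')-\gamma_j(p,p')\big\|_r\le\frac{C_r}{M(p)}+\frac{C_r}{M(p')},\label{eq:cov}\\
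\|Y(p)-\cM(p)\|_r\le C_r/M(p).\label{eq:approx}
\end{gather}
\end{prop}

\begin{proof}
Put $k_*=k\wedge k'$. Sums over $j$ in the proof of \eqref{eq:cov} run over $j<2k_*$. Since $z_{j+1}=z_j-\mathbf b_j(z_j)$, we have $1-\mathbf b_j[z_j,z_j']=(z_{j+1}-z'_{j+1})/(z_j-z_j')$, and likewise with $\bar z'$. Taking logarithms and using \eqref{eq:dd}, we get
\[
\gamma_j(p,p')=\pi G(z_j,z_j')-\pi G(z_{j+1},z_{j+1}')+O(\theta_j\theta_j').
\]
As $\theta_j\theta'_j\le\epsilon_j+\epsilon_j'$, Lemma \ref{lem:Gamma} gives the bound on the first term of \eqref{eq:cov}.

Let $j<\tau\wedge\tau'$. Lemma \ref{lem:noise}, \eqref{eq:good} and Harnack's inequality give
\[
\E_jd_jd_j'=c_{b_j}(z_j,z_j')+O(e_j),\qquad e_j=\epsilon_j+\epsilon_j'+\sqrt{\theta_j\theta_j'}\,(1/M_j+1/M_j').
\]
By \eqref{eq:bb}, replacing $b_j$ by $\mathbf b_j$ costs $O(\epsilon_jU_j^*+\epsilon_j'U_j'^*)$. Indeed, suppose that $y_j\ge y_j'$. Use Cauchy's estimate for a divided difference whose nodes are within $y_j/8$ of each other, and divide directly otherwise. On the event $j\ge\tau\wedge\tau'$ the error is $\gamma_j\le(\theta_j\theta_j')^{1/2}$, and this event has probability at most $C_r(1/M_j+1/M_j')^r$. By Proposition \ref{prop:lln}, the $j$-th norm in \eqref{eq:cov} is thus at most $C_re_j$.

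To sum the $e_j$, note that $y_{2l}=(\kappa(s)-l)\Im F(s)$. Put $x=\kappa(s)-k_*>0$ and $i=k_*-\lfloor j/2\rfloor\ge1$. Then $\theta_j\le2/(x+i)$, $\theta_j'\le2/i$ and $M_j\ge M(p)(x+i)/(2x)$. Hence
\[
\sum_j\frac{\sqrt{\theta_j\theta_j'}}{M_j}\le\frac C{M(p)}\sum_{i\ge1}\frac x{(x+i)^{3/2}i^{1/2}}\le\frac C{M(p)} .
\]
Together with the symmetric bound, this proves \eqref{eq:cov}.

Let $\mathcal G(p)=\{\tau=\infty\}$. Summing \eqref{eq:Ystep} and using Proposition \ref{prop:lln} gives
\begin{equation}\label{eq:ongood}
\|(Y(p)-\cM(p))\mathbf 1_{\mathcal G(p)}\|_r\le C_r/M(p).
\end{equation}
It remains to remove the indicator. Write $M=M(p)$. Choose $p_0=p,p_1,\dots,p_n$ on the same level and the same vertical line with $M(p_i)=2^iM$, where $n$ is the first index with $2^{n+1}M\ge N-k$. Put $\mathcal R_i=Y(p_i)-\cM(p_i)$.

By \eqref{eq:hY}, $\|Y(p_i)-Y(p)\|_r\le C_r2^iM$. By \eqref{eq:cov}, Lemma \ref{lem:vert} and Burkholder's inequality, $\|\cM(p_i)-\cM(p)\|_r\le C_r\sqrt{1+i}$ and $\|\cM(p_n)\|_r\le C_r$. Also $|Y(p_n)|\le\pi(N-k)$. Thus $\|\mathcal R_i-\mathcal R_0\|_r\le C_r2^iM$ and $\|\mathcal R_0\|_r\le C_r2^nM$. Considering the first $i$ for which $\mathcal G(p_i)$ occurs, we see that
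\[
|\mathcal R_0|\le\sum_{i=0}^n|\mathcal R_i|\mathbf 1_{\mathcal G(p_i)}+\sum_{i=1}^n|\mathcal R_i-\mathcal R_0|\mathbf 1_{\mathcal G(p_{i-1})^c}+|\mathcal R_0|\mathbf 1_{\mathcal G(p_n)^c}.
\]
Now \eqref{eq:approx} follows from \eqref{eq:ongood}, H\"older's inequality and $\PP(\mathcal G(p_i)^c)\le C\exp(-(2^iM)^{1/4}/2)$.
\end{proof}

\begin{prop}\label{prop:gauss}
Let $\nu$ be a signed measure on the pairs $p$, of total variation at most $R$, with $\varepsilon=\int d|\nu|/M<\infty$. Put $V=\iint\Gamma\,d\nu\,d\nu$ and $Y^\circ=Y-\E Y$. For $\Phi\in\mathcal T_r$,
\[
\Big|\E\Phi\Big(\int Y^\circ d\nu\Big)-\E\Phi\Big(\int\cY\,d\nu\Big)\Big|\le C(R,r)\,(1+\sqrt V+\varepsilon)^r\,\varepsilon .
\]
\end{prop}

\begin{proof}
Constants in this proof depend on $R$ and $r$. First suppose that $\nu$ is carried by $\{M\ge m\}$, so that $\varepsilon\le C$. Put $\mathsf d_j=\int d_j\,d\nu$, $v_j=\iint\gamma_j\,d\nu\,d\nu\ge0$ and $\varepsilon_j=\int\epsilon_j\,d|\nu|$. By Proposition \ref{prop:mart}, for each fixed $r'\geq1$,
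\[
\Big\|\int Y^\circ d\nu-\sum_j\mathsf d_j\Big\|_{r'}+\sum_j\|\E_j\mathsf d_j^2-v_j\|_{r'}+\Big|\sum_jv_j-V\Big|=O(\varepsilon).
\]
Lemma \ref{lem:noise} and the bound $\gamma_j(p,p)\le\theta_j$ give $|\E_j\mathsf d_j^3|+\E_j\mathsf d_j^4+v_j^2\le C\varepsilon_j$.

We apply Lindeberg's replacement argument. Let $Z_j$ be centered Gaussians of variances $v_j$, independent of each other and of the tiling. The variables $\sum_{l<j}\mathsf d_l+\sum_{l>j}Z_l$ have $L^{r'}$ norms $O(1+\sqrt V)$. Expand $\Phi$ to third order about such a variable. Replacing the summand $\mathsf d_j$ by $Z_j$ then changes the expectation by at most $C(1+\sqrt V)^r(\|\E_j\mathsf d_j^2-v_j\|_2+\varepsilon_j)$. Sum over $j$. Finally replace $\sum v_j$ by $V$, using $\partial_v\E\Phi(\sqrt vZ)=\frac12\E\Phi''(\sqrt vZ)$ for a standard Gaussian $Z$.

In general, consider a pair $p$ with $M(p)<m$. If $N-k>m$, move it up to the first point $p^*$ with $M(p^*)=m$. By \eqref{eq:hY} and Lemma \ref{lem:vert}, this changes $Y^\circ$ and $\cY$ by $O(1/M(p))$ in every $L^{r'}$. If $N-k\le m$, discard $p$. The same bounds hold, because $|Y(p)|\le\pi m$ and $L\le Cm$. These operations do not increase $\varepsilon$, and they change both integrals by $O(\varepsilon)$ in every $L^{r'}$.
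\end{proof}

\begin{lem}\label{lem:rep}
Let $\phi\in C^4(\R)$ be supported in $[-1,1]$. Fix $x_0\in\R$, $\ell>0$ and a level $k$. There is a signed measure $\nu$ on the box $|\Re z-x_0|\le\ell$, $0<\Im z\le\ell$, depending linearly on $\phi$, with density at most $C\|\phi\|_{C^4}(\Im z)^3\ell^{-5}$ and with $\int\mathsf P_z\,d\nu=\ell^{-1}\phi((x-x_0)/\ell)dx$. On this box $M(z,k)\ge c(\Im z/\ell)^2M(x_0+\ii\ell,k)$. In particular,
\[
\int d|\nu|\le C\|\phi\|_{C^4},\qquad\int\frac{d|\nu|}M\le\frac{C\|\phi\|_{C^4}}{M(x_0+\ii\ell,k)} .
\]
\end{lem}

\begin{proof}
The lower bound on $M$ follows from the Lipschitz property in Lemma \ref{lem:T}. To construct $\nu$, we may assume that $x_0=0$ and $\ell=1$. Put $\tilde\phi(x+\ii y)=(y\phi(x)-y^3\phi''(x)/6)\vartheta(y)$, where $\vartheta$ is a smooth cutoff equal to $1$ near $0$ and to $0$ for $y\ge1$. Its Laplacian is $O(\|\phi\|_{C^4}y^3)$, and $\tilde\phi(w)=-\int G(w,z)\nabla^2\tilde\phi(z)d^2z$. Taking the normal derivative on $\R$ shows that $d\nu=-\nabla^2\tilde\phi\,d^2z$ has the required property.
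\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:point}]
If $N-k\le m$, then $h$, $\mathbf h$ and $L$ are bounded. Otherwise choose $p=(x+\ii y,k)$ with $M(p)=m$. By \eqref{eq:hY} and \eqref{eq:approx},
\begin{equation}\label{eq:hM}
\|\pi(h-\mathbf h)(x,k)-\cM(p)\|_r\le C_r .
\end{equation}
The variable $\cM(p)$ is centered. Its variance is $\Gamma(p,p)+O(1)=\frac12\log(1+L)+O(1)$, by \eqref{eq:cov} and Lemma \ref{lem:vert}. Its higher moments are bounded by Burkholder's inequality. For the Gaussian limit apply Proposition \ref{prop:gauss} to the mass $\Gamma(p,p)^{-1/2}$ placed at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $L=L(t_0)$. Constants may depend on $K,R,r$. By Lemma \ref{lem:chart} and Theorem \ref{thm:point},
\begin{equation}\label{eq:Hbd}
\sup_{\zeta\in K}\|H(\zeta)\|_{r'}\le C_{r'}\sqrt{\log(2+L)} .
\end{equation}
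This proves \eqref{eq:main} for bounded $L$, so let $L$ be large.

Split $\phi$ into boundedly many pieces, each supported in the set $\Theta^{-1}(B(0,c_1/2))$ for a chart of Lemma \ref{lem:chart}. Consider one piece. Let its chart have center $t_1$, and put $\ell=L(t_1)/\rho(S(t_1))$. Its contribution to $\langle H,\phi\rangle$ is
\[
\sqrt\pi\iint h^\circ(x,\lfloor\kappa\rfloor)\,\phi_1(\Lambda(x,\kappa))\,\frac{dx}\ell\,\frac{\Im F(t_1)\,d\kappa}\ell,
\]
where $\phi_1$ is supported in $B(0,c_1/2)$ and $\|\phi_1\|_{C^4}\le C$. Here $\kappa$ ranges over an interval of length at most $\ell/\Im F(t_1)$. For each $\kappa$, apply Lemma \ref{lem:rep} to the integral in $x$, taking $x_0$ in its support. Lemmas \ref{lem:T}, \ref{lem:chart} and \ref{lem:vert} give $M(x_0+\ii\ell,\lfloor\kappa\rfloor)\ge cL$. Integrating in $\kappa$ and adding the pieces, we get $\langle H,\phi\rangle=\int Y^\circ d\nu$, where $\nu$ has bounded total variation and $\varepsilon\le C/L$.

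Let $\hat\zeta$ be the coordinate of the point $(\chi,\lfloor\kappa\rfloor)$, where $(\chi,\kappa)$ corresponds to $\zeta$. By Lemma \ref{lem:chart}, $|\hat\zeta-\zeta|\le C/L$. The variance in Proposition \ref{prop:gauss} is
\[
V=\iint G(\hat\zeta,\hat\zeta')\phi(\zeta)\phi(\zeta')\,d^2\zeta\,d^2\zeta'.
\]
For $|\zeta-\zeta'|\ge C'/L$ we have $|G(\hat\zeta,\hat\zeta')-G(\zeta,\zeta')|\le C/(L|\zeta-\zeta'|)$. In a chart, the map $\zeta\mapsto\hat\zeta$ translates each line $\kappa=\mathrm{const}$. Integrating along these lines first, we see that the remaining region contributes $O(L^{-2}\log L)$. So $V=\Var\langle\GF,\phi\rangle+O(1/L)$, and Proposition \ref{prop:gauss} gives \eqref{eq:main}. In particular (1) implies (2).

Next we show that (1) implies tightness. For $\zeta\in K$ let $p(\zeta)$ be the lowest pair above $(\chi,\lfloor\kappa\rfloor)$ with $M=m$. By \eqref{eq:hM}, $\sqrt\pi H-\cM(p(\cdot))$ has bounded second moment in $L^2(K)$. By Lemmas \ref{lem:chart} and \ref{lem:vert}, $\dist(s(p(\zeta)),t)\le C/L$. Lemmas \ref{lem:Gamma} and \ref{lem:vert} give $0\le\Gamma\le\min(\pi G(s,s'),\frac12\log L+C)$ at these pairs. So by \eqref{eq:cov},
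\[
|\E\cM(p(\zeta))\cM(p(\zeta'))|\le C+C\big|\log|\zeta-\zeta'|\big| .
\]
For $0<\alpha<1$ the squared $W^{-\alpha,2}$ norm is given by a kernel of size $O(|\zeta-\zeta'|^{2\alpha-2})$. Hence $\E\|\mathbf 1_KH\|^2_{W^{-\alpha,2}}$ is bounded. This holds for all $K$ and all such $\alpha$, so Rellich's theorem gives tightness. With (2) and the Cram\'er--Wold device, this proves (3). Clearly (3) implies (2).

Finally, suppose that (2) holds and that $L$ is bounded along a subsequence. By \eqref{eq:Hbd} and Fatou's lemma, $\Var\langle\GF,\phi\rangle\le C\|\phi\|_{L^1}^2$ for all $\phi$ supported in $B(\ii,\frac12)$. This fails when $\phi$ approaches a point mass. So (2) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
Fix a level $k$. The function $F$ vanishes at $0$ and at $\Omega_N$, and its poles lie between these points. So $g_{2k}$ is convex on $[\Omega_N,\infty)$, fixes $\Omega_N$ and tends to infinity. Every $x>\Omega_N$ therefore has a preimage $s>\Omega_N$ with $g_{2k}'(s)>0$, which must be $\omega_{2k}(x+\ii0)$. The case $x<0$ is symmetric. Thus $\varrho_{2k}$ and the liquid part of the level are contained in $[0,\Omega_N]$. Also $h^\circ$ vanishes outside this interval.

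With $\ell=2\Omega_N$ it follows that $M(\ii\ell,k)\asymp N-k$. Extend each $\phi_i$ to a $C^4$ function supported in $[-2,2]$, and apply Lemma \ref{lem:rep} with $x_0=0$. We get $I=\int Y^\circ d\nu$ and $\mathcal I=\int\cY\,d\nu$ with $\varepsilon\le C(R)/(N-\max k_i)$. On the box, Lemma \ref{lem:vert} gives
\begin{equation}\label{eq:dom}
\Gamma(p,p)\le C+\log(\ell/\Im z).
\end{equation}
So $V\le C(R)$, and Proposition \ref{prop:gauss} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
The functions $F(N\zeta)$ converge locally uniformly to $F_\eta(\zeta)$. Formula \eqref{eq:gprime} holds for $F_\eta$, and $\sigma_{F_\eta}\ne0$ for the same reason as before. Hence $1-\kappa_\eta F_\eta'\ne0$. So $L(\ii N)/N$ has a positive limit, and $(\chi_\eta,\kappa_\eta)$ is a local diffeomorphism. The injective maps $N^{-1}(\chi,\kappa)(N\zeta)$ converge to it with all derivatives. On compact sets, the field in the corollary is therefore the field $H$ of the window $t_0=\ii N$, composed with a map that tends smoothly to the identity. Theorem \ref{thm:main} gives the first claim.

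Let $k=\lfloor N\kappa\rfloor$. Then $N^{-1}g_{2k}(Ns)\to g_\eta(s)=s-\kappa F_\eta(s)$, and $\Im g_\eta(\ii y)>0$ for large $y$. By Vitali's theorem, $N^{-1}\omega_{2k}(Nz)$ converges to a self-map of $\HH$ that inverts $g_\eta$ on $\{\Im g_\eta>0\}$. In particular $t_\eta$ is well defined. The proof of Lemma \ref{lem:Gamma} applies to $\eta$, so the rescaled kernels $\Gamma$ converge to the corresponding kernel for $\eta$. If $\Omega_N=O(N)$, we can cut off $\phi$ and use one measure $\nu$, in the variable $z/N$, for all $N$ in the preceding proof. The variances converge by \eqref{eq:dom} and dominated convergence.
\end{proof}

\section{Boundary conditions and examples}\label{sec:ex}

\subsection{General boundary conditions}
Recall $\cN(\Omega)$ from \eqref{eq:cN}.

\begin{thm}\label{thm:lac}
For every boundary row, $1+\sup_tL(t)\asymp1+\cN(\Omega)$. Consequently, a sequence of domains has windows in which the height field converges to the GFF if and only if $\cN(\Omega)\to\infty$. Moreover,
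\[
\sup_{x,k}\sqrt{\Var h(x,k)}=\sqrt{\tfrac1{2\pi^2}\log(1+\cN(\Omega))}+O(1).
\]
\end{thm}

\begin{proof}
The consequences follow from the first statement, Theorems \ref{thm:main} and \ref{thm:point}, and Lemma \ref{lem:chart}. Below, mass refers to the density $\varrho=\varrho_0$ of $S$. Define $\cN'$ as in \eqref{eq:cN}, with the mass of the annulus $\{r\le|u-x|\le2r\}$ in place of the number of points. Then $1+\cN'\asymp1+\cN$. Write $y=\Im t$, $S=S(t)$ and $\rho=\rho(S)$. Direct computation gives
\begin{equation}\label{eq:pick}
\Im F=\frac{\rho\cosh\Re S}{|\sinh S|^2},\qquad\kappa|F'|=\frac{y|S'|}\rho\Big(1-\frac{\rho^2}{\cosh^2\Re S}\Big)^{1/2}.
\end{equation}

\emph{Upper bound.} Put $K=1+\cN'$. After a translation, every annulus about $0$ has mass at most $K$. Since $L\le2y$, we may assume that $y/K$ is large. As $\varrho\le1$, the interval $[-|t|,|t|]$ has mass at most $CK\log(|t|/K)\le C\sqrt{K|t|}$. Summing over dyadic annuli, we get
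\[
|S|\le C\sqrt{K/y}\le1,\qquad\int\frac{|u|\varrho(u)}{|t-u|^2}\,du\le\frac{CK|t|}{y^2}.
\]
For a function $b$ let $\mathsf Db=\Im b(t)/y-b'(t)$. By \eqref{eq:pick}, $L=y\rho\kappa|\mathsf DF|\le Cy^2|S|^2|\mathsf DF|$. The function $1/\sinh v-1/v$ is analytic for $|v|<\pi$ and real on the real axis. So $\mathsf DF=\mathsf D(1/S)+O(1/y)$. With $T(t)=tS(t)=N+\int\frac{u\varrho(u)du}{t-u}$ we have
\[
tS^2\,\mathsf D(1/S)=T'-\frac S{\bar S}\cdot\frac{\Im T}y=O(K|t|/y^2).
\]
Hence $L\le CK+Cy|S|^2\le CK$.

\emph{Lower bound.} Now put $K=1+\sup L$. Since $L\ge y\rho(1-\kappa|F'|)$, \eqref{eq:pick} gives
\[
y\rho-y^2|S'|\le K,\qquad y\rho^3\le2K\cosh^2\Re S .
\]
Descend vertically from infinity. As long as $|S|\le1$ we have $|S'|\le\rho/y\le CK^{1/3}y^{-4/3}$, and so $|S|\le C(K/y)^{1/3}$. By continuity, $|S|\le1$ whenever $y\ge C_2K$. In that region $|\Im S|-\rho\le C\rho^3\le CK/y$. For $y\le C_2K$ we have $y|\Im S|\le CK$. So for all $t$,
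\[
\min_{\alpha\in\R}\int\frac{y^2}{|t-u|^2}\big(1-\cos(2\arg(t-u)-\alpha)\big)\varrho(u)\,du=y|\Im S|-y^2|S'|\le CK .
\]
Take $t=x+\ii r$. On $[x-r/2,x+r/2]$ and on $[x+r,x+2r]$ the angle $2\arg(t-u)$ ranges over two fixed disjoint closed arcs. So one of these intervals has mass at most $C_3K$. The same holds with $[x-2r,x-r]$ as the second interval.

If $N\le2C_3K$, there is nothing to prove. Otherwise take a shortest interval of mass $2C_3K$, with center $x$ and length $r_0$. For $r\ge r_0$, each half of the annulus about $x$ has mass at most $C_3K$ by the preceding paragraph. For $r<r_0$, each half has mass at most $2C_3K$ by minimality. Hence $\cN'\le4C_3K$.
\end{proof}

The pigeonhole principle gives $\cN(\Omega)\ge(N-2)/(2+\log_2\Omega_N)$. So the GFF appears whenever $N\to\infty$ and $\log\Omega_N=o(N)$. This growth condition is sharp, since $\cN(\Omega)\le2$ for $\Omega_i=2^{i-1}$.

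\subsection{The Aztec diamond}
Let $\Omega=(1,\dots,N)$ and $t=N(1+w)/2$. Then $e^S=(w+1)/(w-1)$ and $F=(w-1/w)/2$. In the coordinates
\[
\alpha=\frac{2\chi}N-1=\frac{2\Re w}{|w|^2+1},\qquad\beta=\frac{2\kappa}N-1=\frac{|w|^2-1}{|w|^2+1}
\]
the liquid region is the unit disc, and \eqref{eq:L} becomes
\[
L=\frac N2\cdot\frac{(1-\alpha^2-\beta^2)^{3/2}}{\sqrt{(1-\alpha^2)(1-\beta^2)}} .
\]
Away from the four tangency points, the GFF therefore appears exactly at distances much larger than $N^{1/3}$ from the arctic circle. Along the normal at a tangency point, it appears as soon as the distance to that point, in lattice units, tends to infinity.

\subsection{Optimality of the rate}\label{sec:sharp}
Take one level $k$ and $\phi=1$ in Theorem \ref{thm:sections}. Then $I$ is the centered sum of the points of $X_{2k}$, multiplied by $\sqrt\pi/\Omega_N$. Put $n=N-k$ and $\lambda=(\Omega_N-N,\dots,\Omega_1-1)$. By \cite[Lemma 3.7]{BK}, this sum has, up to a shift, the generating function
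\[
\frac{s_\lambda(u,\dots,u,1^k)}{s_\lambda(1^N)}\Big(\frac{1+u}2\Big)^{nk},
\]
where $s_\lambda$ is the Schur polynomial. Put $u=e^\theta$. By the Harish-Chandra--Itzykson--Zuber formula, the expression equals $\int_{U(N)}\exp(\theta\Tr\mathsf AU\mathsf BU^*)\,dU$ times a factor whose logarithm is a linear plus an even function of $\theta$. Here $\mathsf A=\operatorname{diag}(\Omega_i-\bar\Omega)$, with $\bar\Omega$ the mean of the $\Omega_i$, and $\mathsf B=\operatorname{diag}(1^n,0^k)-n/N$.

The extra factor does not affect the third cumulant. For $N\ge3$ and traceless $\mathsf A,\mathsf B$, the character expansion gives
\[
\int(\Tr\mathsf AU\mathsf BU^*)^3dU=\sum_{\mu\vdash3}\dim\mu\,\frac{s_\mu(\mathsf A)s_\mu(\mathsf B)}{s_\mu(1^N)}=\frac{2N\Tr\mathsf A^3\Tr\mathsf B^3}{(N^2-1)(N^2-4)},
\]
where $\dim\mu$ is the number of standard tableaux of shape $\mu$. Since $\Tr\mathsf B^3=nk(k-n)/N^2$, we obtain
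\[
\E I^3=\frac{2\pi^{3/2}\,k(N-k)(2k-N)}{N(N^2-1)(N^2-4)}\sum_{i=1}^N\Big(\frac{\Omega_i-\bar\Omega}{\Omega_N}\Big)^3,\qquad\E\mathcal I^3=0 .
\]
In the setting of \cite{BK}, this has exact order $1/N$ whenever $k/N\to\kappa\in(0,1)\setminus\{\frac12\}$ and the limiting boundary measure has nonzero third central moment. So the rate $1/N$ cannot be improved.

\end{document}
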